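\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Not}[Theorem]{Notation}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm{f}}}
\newcommand{\one}{\mathbf{1}}

\title{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. A spatial proof}
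\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent De Commer and Yamashita classified the ergodic actions of a compact quantum group $\G$, up to equivariant Morita equivalence, by connected semi-simple module C$^*$-categories over $\Rep(\G)$. We give a short proof of their theorem. From a simple object of the module category we first produce a unitary representation $U$ of $\G$. Morphisms of the category then become matrices of operators on the space of $U$, their entries span a dense subalgebra of the required C$^*$-algebra, and the action is conjugation by $U$. No product, involution or norm has to be constructed.
\end{abstract}

\noindent\emph{Keywords}: compact quantum groups; ergodic actions; module categories; Hilbert modules

\noindent AMS 2020 \emph{Mathematics subject classification}: 46L67; 20G42; 46L08

\section*{Introduction}

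An ergodic action of a compact quantum group $\G$ on a unital C$^*$-algebra is the noncommutative counterpart of a homogeneous space. Woronowicz's Tannaka--Kre\u{\i}n theorem~\cite{Wor1} recovers $\G$ from its representations, and there is a similar description of its homogeneous spaces. This was found by Bichon, De Rijdt and Vaes~\cite{BDV} for actions of full quantum multiplicity, and by Pinzari and Roberts~\cite{PR} in general. De Commer and Yamashita~\cite[Theorem~6.4]{DY} gave it a Morita invariant form, parallel to Ostrik's theorem~\cite{Ost} on fusion categories: Morita classes of ergodic actions correspond to connected module C$^*$-categories over $\Rep(\G)$, and also to connected tensor functors into bi-graded Hilbert spaces. Neshveyev~\cite{Nes} gave another proof of the first correspondence, which covers non-ergodic actions as well.

The main task is to produce an action from a module category $\D$ and a simple object $y$. The proofs in~\cite{PR,DY,Nes}, and the later accounts that we know, such as those in~\cite{NY,HY}, follow Woronowicz. They start from a vector space such as
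\[
\bigoplus_a \overline{H_a}\otimes\Mor(y,u_a\otimes y),
\]
where $u_a$ runs over the irreducible representations. A product is defined by decomposing tensor products, and is shown to be associative. A $^*$-operation is defined by duality, and is shown to be involutive and anti-multiplicative. One checks that the coaction respects both and that the invariant functional is positive. One then proves that left multiplications are bounded, that the coaction extends to the completion, and that such a completion is unique.

We avoid these steps by constructing the Hilbert space before the algebra. By Peter--Weyl theory alone, there is a unitary representation $U$ of $\G$ with
\[
\Mor(y,w\otimes y)\cong\Mor(\one,w\otimes U),\qquad w\in\Rep(\G).
\]
As in the Yoneda lemma, a morphism $u\otimes y\to v\otimes y$ then determines an intertwiner $u\otimes U\to v\otimes U$, which is a finite matrix of bounded operators on $H_U$. The closed span of the entries of these matrices is a C$^*$-algebra, and $\G$ acts on it by conjugation with $U$. One average over the Haar state shows that the action is ergodic and gives back $\D$. We never decompose a tensor product into irreducibles in order to multiply, and we use neither the orthogonality relations nor normalized solutions of the conjugate equations.

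The passage from $(\D,y)$ to $U$ is not new. It is a unitary form of Ostrik's internal Hom~\cite{Ost}, and a special case of the Gelfand--Naimark theorem of Jones and Penneys~\cite{JP} for C$^*$-algebra objects, which is the closest earlier work. Hataishi and Yamashita~\cite[Section~2]{HY} note that for $\Rep(\G)$ this theorem amounts to the existence of a faithful covariant representation of a given $\G$-algebra. Our contribution is to reverse the order, and to derive the duality from this representation. The supporting results in Sections~\ref{SecCat} and~\ref{SecMod} and in the appendix are known, but we prove them. In particular we do not assume Boca's finiteness theorem, equivariant stabilization, or the duality of~\cite{PR}, all of which enter in~\cite{DY}. We take for granted only Peter--Weyl theory and the basic formalism of C$^*$-categories and equivariant Hilbert modules.

The \emph{first two sections} fix the terminology on quantum groups and categories. The \emph{third section} associates a module category with an ergodic action. The \emph{fourth section} shows that any covariant matrix model of a module category gives the required action, and the \emph{fifth section} constructs such a model. The duality theorem is deduced in the \emph{sixth section}. The \emph{appendix} contains the translation into bi-graded Hilbert spaces.

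\paragraph{Conventions} Inner products are linear in the second variable. A vector $\xi\in H$ is also viewed as a map $\C\to H$, with adjoint $\xi^*$. Unital C$^*$-algebras are non-zero, their tensor products are minimal, and numerical subscripts on elements of tensor products indicate legs.

\section{Compact quantum groups and their actions}

Throughout, $\G=(C(\G),\Delta)$ is a compact quantum group. As in~\cite{DY} we take it in reduced form, so its Haar state $h$ is faithful.

A \emph{representation} of $\G$ on a Hilbert space $H_U$ is a unitary $U\in M(\K(H_U)\otimes C(\G))$ with $(\id\otimes\Delta)(U)=U_{12}U_{13}$. The space $\Mor(U,V)$ consists of the bounded operators $X$ with $(X\otimes1)U=V(X\otimes1)$. We write $U\otimes V$ for the representation $U_{13}V_{23}$, and $\one$ for the trivial representation on $\C$. The letters $u,v,w$ are reserved for finite-dimensional representations, which form the tensor category $\Rep(\G)$. We use the following standard facts~\cite{Wor2,NT}.

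\begin{enumerate}
\item[(a)] Each representation is a direct sum of finite-dimensional irreducible ones. The matrix coefficients of the latter span a dense $^*$-subalgebra of $C(\G)$.
\item[(b)] Each $u$ has a conjugate $\bar u$, with intertwiners $R_u\colon\one\to\bar u\otimes u$ and $\bar R_u\colon\one\to u\otimes\bar u$ satisfying $(\bar R_u^*\otimes1_u)(1_u\otimes R_u)=1_u$. Conjugation permutes the irreducible classes. For irreducible $u,v$, the space $\Mor(\one,u\otimes\bar v)$ has dimension one if $u\cong v$, and is zero otherwise.
\item[(c)] For each linear map $L\colon H_v\to H_u$, we have $(\id\otimes h)(u(L\otimes1)v^*)\in\Mor(v,u)$.
\end{enumerate}

\begin{Def}[\cite{Boc,Pod}]
An \emph{action} of $\G$ on a unital C$^*$-algebra $A$ is an injective unital $^*$-homomorphism $\alpha\colon A\to A\otimes C(\G)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and such that $(1\otimes C(\G))\alpha(A)$ spans a dense subspace of $A\otimes C(\G)$. If only scalars satisfy $\alpha(a)=a\otimes1$, we call the action \emph{ergodic}, and $A$ an \emph{ergodic $\G$-algebra}.
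\end{Def}

\begin{Lem}\label{LemInj}
An equivariant unital $^*$-homomorphism between ergodic $\G$-algebras is injective.
\end{Lem}

\begin{proof}
If $a\geq0$ is in the kernel, so is $(\id\otimes h)\alpha(a)$. This element is invariant, hence scalar, hence zero. Since $\id\otimes h$ and $\alpha$ are faithful, $a=0$.
\end{proof}

\section{C$^*$-categories}\label{SecCat}

\subsection{Semi-simple categories}

For C$^*$-categories we refer to~\cite{GLR}. All functors are linear and $^*$-preserving, hence contractive. The functors from $\D$ to $\D'$ and the uniformly bounded natural transformations form a C$^*$-category $\Fun(\D,\D')$. By polar decomposition, isomorphic objects of a C$^*$-category are unitarily isomorphic.

An object $y$ is \emph{simple} if $\End(y)=\C$. In this case $\Mor(y,x)$ is a Hilbert space for $\langle S,T\rangle=S^*T$. A C$^*$-category with finite direct sums is \emph{semi-simple} if each object is a finite direct sum of simple ones. This holds as soon as projections split and all endomorphism algebras are finite-dimensional.

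\begin{Lem}\label{LemEval}
Let $\D$ be semi-simple, with representatives $(x_r)_{r\in J}$ of its simple objects, and let $\D'$ have finite direct sums. Then $F\mapsto(Fx_r)_r$ is an equivalence from $\Fun(\D,\D')$ to the category of $J$-indexed families of objects of $\D'$ and bounded families of morphisms.
\end{Lem}

\begin{proof}
Let $(V_{r,i})_i$ be an orthonormal basis of $\Mor(x_r,x)$, so that $\sum_{r,i}V_{r,i}V_{r,i}^*=1_x$. A bounded family $\eta_r\colon Fx_r\to F'x_r$ has the unique natural extension $\eta_x=\sum_{r,i}F'(V_{r,i})\eta_rF(V_{r,i})^*$, which obeys the same bound. A family of objects $(z_r)_r$ comes from the functor $x\mapsto\bigoplus_r\Mor(x_r,x)\otimes z_r$, where $\C^n\otimes z$ means $z^{\oplus n}$.
\end{proof}

\subsection{Module categories}

\begin{Def}
A \emph{module category} is a C$^*$-category $\D$ with a bilinear $^*$-functor $\otimes\colon\Rep(\G)\times\D\to\D$ and natural unitaries $(u\otimes v)\otimes x\cong u\otimes(v\otimes x)$ and $\one\otimes x\cong x$ satisfying the pentagon and triangle identities. It is \emph{connected} if it is non-zero and, for all non-zero $x,z$, there is a $u$ with $\Mor(u\otimes x,z)\neq0$. An \emph{equivalence} of module categories is an equivalence $\Phi$ of C$^*$-categories with natural unitaries $\psi_{u,x}\colon\Phi(u\otimes x)\to u\otimes\Phi(x)$ compatible with these constraints.
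\end{Def}

As usual, coherence allows us to omit the associativity and unit constraints from formulas. For $T\colon u\otimes x\to z$, put
\[
T^\sharp=(1_{\bar u}\otimes T)(R_u\otimes1_x)\colon x\to\bar u\otimes z.
\]
By (b) we have
\begin{equation}\label{EqFrob}
T=(\bar R_u^*\otimes1_z)(1_u\otimes T^\sharp).
\end{equation}
Thus $T\mapsto T^\sharp$ is injective, and $\|T\|\leq\|\bar R_u\|\,\|T^\sharp\|$. The following estimate adapts an argument of Longo and Roberts~\cite{LR}. It will take the place of Boca's theorem~\cite{Boc}.

\begin{Lem}\label{LemBound}
Let $y$ be a simple object in any module category. Then $\End(u\otimes y)$ contains at most $\|R_u\|^2\|\bar R_u\|^2$ mutually orthogonal non-zero projections, and all the spaces $\Mor(u\otimes y,v\otimes y)$ are finite-dimensional.
\end{Lem}

\begin{proof}
Let $p_1,\dots,p_n$ be such projections. In $\End(y)=\C$ we have
\[
n\leq\|\bar R_u\|^2\sum_i(p_i^\sharp)^*p_i^\sharp
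=\|\bar R_u\|^2(R_u^*\otimes1_y)\Bigl(1_{\bar u}\otimes\sum_ip_i\Bigr)(R_u\otimes1_y)\leq\|\bar R_u\|^2\|R_u\|^2.
\]
Orthonormal vectors in $\Mor(y,w\otimes y)$ have orthogonal range projections, so this space is finite-dimensional. For $w=\bar u\otimes v$, it contains a copy of $\Mor(u\otimes y,v\otimes y)$.
\end{proof}

\begin{Def}
The \emph{free part} $\D[y]$ of a module category $\D$ at an object $y$ is the family of spaces $\Mor(u\otimes y,v\otimes y)$, for $u,v\in\Rep(\G)$. An \emph{isomorphism} $\D[y]\cong\D'[y']$ is a family of linear bijections which preserves composition, adjoints and the maps $T\mapsto1_w\otimes T$, and which sends $t\otimes1_y$ to $t\otimes1_{y'}$ for $t\in\Mor(u,v)$.
\end{Def}

\begin{Lem}\label{LemFree}
Let $\D$ and $\D'$ be connected semi-simple module categories, and let $y\in\D$ be simple. Then $\D$ and $\D'$ are equivalent if and only if $\D[y]\cong\D'[y']$ for some simple $y'\in\D'$.
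\end{Lem}

\begin{proof}
An equivalence $(\Phi,\psi)$ gives the isomorphism $T\mapsto\psi_{v,y}\Phi(T)\psi_{u,y}^*$, with $y'=\Phi(y)$.

Conversely, $\D[y]$ determines a module category whose objects are the pairs $(u,p)$ with $p\in\End(u\otimes y)$ a projection. The morphisms $(u,p)\to(v,q)$ form the space $q\Mor(u\otimes y,v\otimes y)p$, and $w\otimes(u,p)=(w\otimes u,1_w\otimes p)$. Taking the range of $p$ gives a fully faithful module functor from this category to $\D$. By connectedness each simple object of $\D$ is a summand of some $u\otimes y$. Taking direct sums, the same holds for every object, so the functor is an equivalence. The same applies to $\D'[y']$.
\end{proof}

\section{Equivariant Hilbert modules}\label{SecMod}

In this section $(A,\alpha)$ is an ergodic $\G$-algebra.

\begin{Def}[\cite{BS}]
An \emph{equivariant Hilbert module} is a right Hilbert $A$-module $E$ with a coassociative linear map $\alpha_E\colon E\to E\otimes C(\G)$ such that
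\[
\alpha_E(\xi a)=\alpha_E(\xi)\alpha(a),\qquad\langle\alpha_E(\xi),\alpha_E(\eta)\rangle=\alpha(\langle\xi,\eta\rangle),
\]
and such that both $\alpha_E(E)(1\otimes C(\G))$ and $(1\otimes C(\G))\alpha_E(E)$ span dense subspaces of $E\otimes C(\G)$. Morphisms are the equivariant adjointable maps. We call $E$ \emph{finite} if it is finitely generated and projective, and \emph{irreducible} if $\End(E)=\C$.
\end{Def}

These modules form a C$^*$-category with finite direct sums in which projections split. It is a module category, where $u\otimes E$ is $H_u\otimes E$ with the coaction $\zeta\mapsto u_{13}(\id\otimes\alpha_E)(\zeta)$. We write $\D_A$ for the module subcategory of finite modules. By ergodicity, $A$ is a simple object of $\D_A$.

The next lemma contains what we need of the spectral decomposition~\cite{Pod} and of equivariant stabilization~\cite{Ver}.

\begin{Lem}\label{LemStab}
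Let $E$ be an equivariant Hilbert module.
\begin{enumerate}
\item The vectors $T(\eta\otimes1)$, for $u\in\Rep(\G)$, $T\in\Mor(u\otimes A,E)$ and $\eta\in H_u$, span a dense subspace of $E$.
\item If $E$ is finite or irreducible, it is a direct summand of some $u\otimes A$. In particular, irreducible modules are finite.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $u_{ij}$ be the coefficients of $u$ in an orthonormal basis $(e_i)$. Fix $\xi\in E$ and an index $k$, and put $\xi_j=(\id\otimes h)(\alpha_E(\xi)(1\otimes u_{jk}^*))$. By (a) and the density condition, the vectors obtained in this way span a dense subspace of $E$. Invariance of $h$ gives
\[
\sum_j\alpha_E(\xi_j)(1\otimes u_{ij}^*)=(\id\otimes(\id\otimes h)\Delta)\bigl(\alpha_E(\xi)(1\otimes u_{ik}^*)\bigr)=\xi_i\otimes1.
\]
As $u$ is unitary, $\alpha_E(\xi_j)=\sum_i\xi_i\otimes u_{ij}$. So the adjointable map $e_j\otimes a\mapsto\xi_ja$ is a morphism $u\otimes A\to E$, which proves the first claim.

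For the second, it suffices to find $T\in\Mor(u\otimes A,E)$ with $TT^*$ invertible, since $T^*(TT^*)^{-1/2}$ is then an isometric morphism. If $E$ is irreducible, any non-zero $T$ will do. If $E$ is finite, choose a surjective module map $A^n\to E$. Surjectivity is an open condition on bounded operators, so we may move the $n$ generators into the dense subspace above. Taking a direct sum of the finitely many representations involved, we get a surjective morphism $T$. Then $TT^*$ is invertible by the closed range theorem for adjointable maps~\cite[Theorem~3.2]{Lan}.
\end{proof}

\begin{Prop}\label{PropDA}
The module category $\D_A$ is semi-simple and connected.
\end{Prop}

\begin{proof}
Its endomorphism algebras are finite-dimensional by Lemmas~\ref{LemStab} and~\ref{LemBound}, so it is semi-simple. Let $E,E'$ be non-zero objects, and take $0\neq T\in\Mor(u\otimes A,E)$. Since $A$ is simple, a multiple of $T^\sharp$ embeds $A$ in $\bar u\otimes E$. Now $E'$ is a summand of some $v\otimes A$, and so of $v\otimes\bar u\otimes E$.
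\end{proof}

For a non-zero finite $E$, the algebra $\K(E)$ of compact operators contains all adjointable operators on $E$. It carries the usual induced action $\beta$ of~\cite{BS}, determined by $\beta(T)\alpha_E(\xi)=\alpha_E(T\xi)$, whose fixed points form $\End(E)$. For $E=A$ this gives back $(A,\alpha)$.

\begin{Def}[\cite{DY}]
An ergodic $\G$-algebra $B$ is \emph{equivariantly Morita equivalent} to $A$ if it is equivariantly isomorphic to $\K(E)$ for an irreducible equivariant Hilbert $A$-module $E$.
\end{Def}

\begin{Not}
For an action $\beta$ on a unital C$^*$-algebra $B$, let $\M_B$ be the family of spaces
\[
\M_B(u,v)=\{Z\in B(H_u,H_v)\otimes B\mid(\id\otimes\beta)(Z)=v_{13}^*Z_{12}u_{13}\}.
\]
\end{Not}

\begin{Lem}\label{LemMat}
For each non-zero $E\in\D_A$ we have $\D_A[E]=\M_{\K(E)}$. In particular, $\D_A[A]=\M_A$.
\end{Lem}

\begin{proof}
An adjointable map $u\otimes E\to v\otimes E$ is an element $Z$ of $B(H_u,H_v)\otimes\K(E)$. It is equivariant exactly when $v_{13}(\id\otimes\beta)(Z)$ and $Z_{12}u_{13}$ agree on $H_u\otimes\alpha_E(E)$. By the density condition, this means that they are equal.
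\end{proof}

\section{Matrix models}\label{SecModel}

In this section and the next, $\D$ is a semi-simple module category and $y$ is a simple object.

\begin{Def}
A \emph{model} of $\D[y]$ over a unital C$^*$-algebra $B$ is a family of linear maps
\[
\pi\colon\Mor(u\otimes y,v\otimes y)\to B(H_u,H_v)\otimes B
\]
such that, for morphisms $S,T$ in $\D[y]$ and $t$ in $\Rep(\G)$,
\begin{equation}\label{EqModel}
\begin{aligned}
\pi(ST)&=\pi(S)\pi(T),&\qquad\pi(T^*)&=\pi(T)^*,\\
\pi(1_w\otimes T)&=1_w\otimes\pi(T),&\pi(t\otimes1_y)&=t\otimes1.
\end{aligned}
\end{equation}
\end{Def}

The \emph{entries} of $Z\in B(H_u,H_v)\otimes B$ are the elements $Z[\eta,\xi]=(\eta^*\otimes1)Z(\xi\otimes1)$ of $B$, for $\xi\in H_u$ and $\eta\in H_v$. If $u=\one$, we call $Z$ a \emph{column} and write $Z[\eta]$ for $Z[\eta,1]$.

\begin{Lem}\label{LemAlg}
Let $\pi$ be a model over $B$, and let $A_\pi$ be the closed linear span of the entries of the columns $\pi(S)$, for $v\in\Rep(\G)$ and $S\in\Mor(y,v\otimes y)$. Then $A_\pi$ is a unital C$^*$-subalgebra of $B$, and it contains the entries of every $\pi(T)$.
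\end{Lem}

\begin{proof}
We have $1=\pi(1_y)\in A_\pi$. For $S\colon y\to u\otimes y$ and $S'\colon y\to v\otimes y$,
\[
\pi(S)[\xi]\;\pi(S')[\eta]=\pi\bigl((1_v\otimes S)S'\bigr)[\eta\otimes\xi],
\]
so $A_\pi$ is an algebra. For $T\colon u\otimes y\to v\otimes y$ and $\zeta\in H_{\bar u}$,
\[
\pi(T)[\eta,(\zeta^*\otimes1_u)R_u]=\pi(T^\sharp)[\zeta\otimes\eta]\in A_\pi.
\]
By (b), every vector of $H_u$ has the form $(\zeta^*\otimes1_u)R_u$. Hence $A_\pi$ contains all entries. It is self-adjoint because $\pi(T)[\eta,\xi]^*=\pi(T^*)[\xi,\eta]$.
\end{proof}

\begin{Def}
A model $\pi$ is \emph{covariant} if there is an injective $^*$-homomorphism $\alpha\colon A_\pi\to A_\pi\otimes C(\G)$ such that
\begin{equation}\label{EqCov}
(\id\otimes\alpha)(\pi(T))=v_{13}^*\,\pi(T)_{12}\,u_{13},\qquad T\in\Mor(u\otimes y,v\otimes y).
\end{equation}
\end{Def}

\begin{Prop}\label{PropFull}
Let $\pi$ be a covariant model, and put $A=A_\pi$. Then $\alpha$ is an ergodic action, and $\pi$ is an isomorphism $\D[y]\cong\M_A$.
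\end{Prop}

\begin{proof}
Let $Z=\pi(S)\in H_v\otimes A$ be a column. Applying $(\alpha\otimes\id)\alpha$ or $(\id\otimes\Delta)\alpha$ to its second leg gives $v_{14}^*v_{13}^*Z_{12}$ in both cases, so $\alpha$ is coassociative. The identity $Z_{12}=v_{13}(\id\otimes\alpha)(Z)$ puts $Z[\eta]\otimes1$ in the span of $(1\otimes C(\G))\alpha(A)$, which gives the density condition. Also $\alpha(1)=1$ by~\eqref{EqCov}. Thus $\alpha$ is an action.

By~\eqref{EqCov}, $\pi$ takes values in $\M_A$. We first show that it is onto on columns. The bounded map
\[
P\colon H_u\otimes A\to H_u\otimes A,\qquad P(Z)=(\id\otimes\id\otimes h)\bigl(u_{13}(\id\otimes\alpha)(Z)\bigr)
\]
fixes $\M_A(\one,u)$ pointwise. By the definition of $A$, the elements $(L\otimes1)\pi(S)$, with $S\colon y\to v\otimes y$ and $L\colon H_v\to H_u$ any linear map, span a dense subspace of $H_u\otimes A$. By (c), the operator $t=(\id\otimes h)(u(L\otimes1)v^*)$ is an intertwiner, and~\eqref{EqCov} gives
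\[
P\bigl((L\otimes1)\pi(S)\bigr)=(t\otimes1)\pi(S)=\pi\bigl((t\otimes1_y)S\bigr).
\]
The space $\pi(\Mor(y,u\otimes y))$ is finite-dimensional, hence closed, so it contains the range of $P$. It therefore equals $\M_A(\one,u)$. For $u=\one$, this says that $\alpha$ is ergodic.

Now let $Z\in\M_A(u,v)$, viewed as a morphism in $\D_A$ by Lemma~\ref{LemMat}. Then $Z^\sharp$ is a column in $\M_A$, so $Z^\sharp=\pi(S)$ for some $S$. By~\eqref{EqFrob} and~\eqref{EqModel},
\[
Z=\pi\bigl((\bar R_u^*\otimes1_{v\otimes y})(1_u\otimes S)\bigr).
\]
Finally, if $\pi(T)=0$, then $\pi(T^\sharp)=0$. Hence $\|T^\sharp\|^21=\pi\bigl((T^\sharp)^*T^\sharp\bigr)=0$, and $T=0$.
\end{proof}

\section{Spatial reconstruction}\label{SecRec}

Let $\Hilb$ be the category of all Hilbert spaces. A representation $U$ of $\G$ gives the functor of invariant vectors
\[
N_U\colon\Rep(\G)\to\Hilb,\qquad N_U(w)=\Mor(\one,w\otimes U).
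\]
An intertwiner $X\colon U\to V$ gives the natural transformation $X_w\colon\xi\mapsto(1_w\otimes X)\xi$ from $N_U$ to $N_V$.

\begin{Lem}\label{LemYoneda}
The functor $U\mapsto N_U$ is an equivalence from the C$^*$-category of all representations of $\G$ to $\Fun(\Rep(\G),\Hilb)$.
\end{Lem}

\begin{proof}
Let $(u_a)_{a\in I}$ represent the irreducible classes. By (a) and (b), every representation is isomorphic to one of the form $U=\bigoplus_b\bar u_b\otimes K_b$, and any family of multiplicity Hilbert spaces $K_b$ can occur. By Schur's lemma, the intertwiners between two of these are the operators $\bigoplus_b1\otimes X_b$, for bounded families $X_b\colon K_b\to K_b'$. Choose a unit vector $r_a\in\Mor(\one,u_a\otimes\bar u_a)$. By (b), $k\mapsto r_a\otimes k$ is a unitary $K_a\to N_U(u_a)$, under which the above intertwiner acts as $X_a$. The claim now follows from Lemma~\ref{LemEval}.
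\end{proof}

The maps $\pi$ in the next proof are an instance of the GNS construction of~\cite{JP}.

\begin{Prop}\label{PropExist}
There is a covariant model of $\D[y]$.
\end{Prop}

\begin{proof}
Apply Lemma~\ref{LemYoneda} to the functor $w\mapsto\Mor(y,w\otimes y)$. We get a representation $U$ and natural unitaries
\[
\kappa_w\colon\Mor(y,w\otimes y)\to\Mor(\one,w\otimes U).
\]
Taking $w=\one$ shows that $H_U\neq0$. For $T\colon u\otimes y\to v\otimes y$, consider the operators
\[
T_w\colon\Mor(y,w\otimes u\otimes y)\to\Mor(y,w\otimes v\otimes y),\qquad S\mapsto(1_w\otimes T)S.
\]
They are natural in $w$ and have norm at most $\|T\|$. So, again by Lemma~\ref{LemYoneda}, there is a unique intertwiner $\pi(T)\colon u\otimes U\to v\otimes U$ with
\[
\pi(T)_w=\kappa_{w\otimes v}\,T_w\,\kappa_{w\otimes u}^*\qquad\text{for all }w.
\]
We regard $\pi(T)$ as an element of $B(H_u,H_v)\otimes B(H_U)$. The rules
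\[
(ST)_w=S_wT_w,\qquad(T^*)_w=(T_w)^*,\qquad(1_{w'}\otimes T)_w=T_{w\otimes w'}
\]
hold both for morphisms in $\D[y]$ and for intertwiners. By uniqueness, they give the first three identities in~\eqref{EqModel}. The fourth is the naturality of $\kappa$ with respect to $1_w\otimes t$. Hence $\pi$ is a model over $B(H_U)$.

Put $\alpha(a)=U(a\otimes1)U^*$, an injective $^*$-homomorphism on $B(H_U)$. The intertwining relation
\[
v_{13}U_{23}\,\pi(T)_{12}=\pi(T)_{12}\,u_{13}U_{23}
\]
is exactly~\eqref{EqCov}. In particular $\alpha$ maps $A_\pi$ into $A_\pi\otimes C(\G)$.
\end{proof}

\begin{Theorem}\label{ThmPointed}
There is an ergodic $\G$-algebra $A$ with $\D[y]\cong\M_A$, and it is unique up to equivariant isomorphism.
\end{Theorem}

\begin{proof}
Existence follows from Propositions~\ref{PropExist} and~\ref{PropFull}.

For uniqueness we use a direct sum, as in the proof of~\cite[Proposition~4.5]{DY}. Let $(A',\alpha')$ and $(A'',\alpha'')$ be ergodic, with isomorphisms $\pi'\colon\D[y]\to\M_{A'}$ and $\pi''\colon\D[y]\to\M_{A''}$. Then $\pi=\pi'\oplus\pi''$ is a model over $A'\oplus A''$, and it is covariant for the restriction of $\alpha'\oplus\alpha''$. By Proposition~\ref{PropFull}, $A_\pi$ is ergodic. The two coordinate projections $A_\pi\to A'$ and $A_\pi\to A''$ are equivariant, so they are injective by Lemma~\ref{LemInj}. The range of the first contains the entries of all elements of $\M_{A'}(u,\one)$, and these span a dense subspace of $A'$ by Lemmas~\ref{LemStab} and~\ref{LemMat}. It is therefore surjective, and so is the second. Thus $A'\cong A_\pi\cong A''$.
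\end{proof}

\section{The correspondence}

We can now prove the theorem of De Commer and Yamashita. Semi-simplicity, a standing assumption in their construction, is made explicit in the statement. The terms in the third item are defined in the appendix.

\begin{Theorem}[{\cite[Theorem~6.4]{DY}}]\label{ThmMain}
For a compact quantum group $\G$, the following are in bijection:
\begin{enumerate}
\item ergodic actions of $\G$, up to equivariant Morita equivalence;
\item connected semi-simple module C$^*$-categories over $\Rep(\G)$, up to equivalence;
\item connected strong tensor functors from $\Rep(\G)$ to bi-graded Hilbert spaces, up to tensor equivalence.
\end{enumerate}
The first bijection sends $A$ to $\D_A$. The second sends a category with simple objects $(x_r)_{r\in J}$ to the functor $F_{rs}(u)=\Mor(x_r,u\otimes x_s)$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{PropDA}, each $\D_A$ is connected and semi-simple. Conversely, let $\D$ be connected and semi-simple, and choose a simple object $y$. Theorem~\ref{ThmPointed} gives an ergodic $A$ with $\D[y]\cong\M_A=\D_A[A]$. By Lemma~\ref{LemFree}, $\D$ is equivalent to $\D_A$.

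Next, let $A$ and $B$ be ergodic. By Lemmas~\ref{LemFree} and~\ref{LemMat}, $\D_B$ is equivalent to $\D_A$ if and only if $\M_B\cong\M_{\K(E)}$ for some simple $E\in\D_A$. By the uniqueness in Theorem~\ref{ThmPointed}, this holds if and only if $B\cong\K(E)$ equivariantly for such an $E$. By Lemma~\ref{LemStab}, the simple objects of $\D_A$ are precisely the irreducible equivariant Hilbert $A$-modules. So the last condition is equivariant Morita equivalence, and the first bijection is established.

The second bijection is Proposition~\ref{PropGraded}.
\end{proof}

\appendix
\section*{Appendix. Bi-graded Hilbert spaces}
\setcounter{section}{1}
\setcounter{Theorem}{0}
\setcounter{equation}{0}

The passage from module categories to tensor functors is formal. We follow the argument of~\cite[Appendix]{DY}, which goes back to~\cite{EO}.

For a set $J$, let $\mathcal{H}^J$ be the category of $J$-graded Hilbert spaces and bounded grading-preserving operators. Its finite-dimensional objects form a semi-simple category $\Hf^J$, whose simple objects are the copies $\C_s$ of $\C$ in degree $s$. The $J\times J$-graded Hilbert spaces form a tensor category $\mathcal{E}^J$ acting on $\mathcal{H}^J$, by
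\[
(K\otimes K')_{rt}=\bigoplus_sK_{rs}\otimes K'_{st},\qquad(K\otimes H)_r=\bigoplus_sK_{rs}\otimes H_s.
\]

\begin{Def}
A \emph{strong tensor functor to bi-graded Hilbert spaces} is a tensor functor $F\colon\Rep(\G)\to\mathcal{E}^J$ with unitary structure maps. It is \emph{connected} if $J$ is non-empty and cannot be split into two non-empty parts with $F_{rs}=0$ whenever $r,s$ lie in different parts. Two such functors are \emph{tensor equivalent} if they are unitarily monoidally isomorphic after a bijection of their index sets.
\end{Def}

Such an $F$ makes $\mathcal{H}^J$ a module category, by $u\otimes H=F(u)\otimes H$, and then $F_{rs}(u)=\Mor(\C_r,u\otimes\C_s)$. Lemma~\ref{LemBound} and the injectivity of $T\mapsto T^\sharp$ give
\begin{equation}\label{EqBand}
\sum_r\dim F_{rs}(u)\leq\|R_u\|^2\|\bar R_u\|^2,\qquad\dim F_{rs}(u)\leq\dim F_{sr}(\bar u).
\end{equation}
So the rows and columns of $F(u)$ automatically have uniformly bounded dimension, as is required in~\cite{DY}. In particular $\Hf^J$ is a module subcategory, which we denote by $\D^F$.

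\begin{Prop}\label{PropGraded}
The assignment $F\mapsto\D^F$ is a bijection from tensor equivalence classes of strong tensor functors to equivalence classes of semi-simple module categories. Moreover, $F$ is connected if and only if $\D^F$ is.
\end{Prop}

\begin{proof}
A semi-simple category with simple objects $(x_r)_{r\in J}$ is equivalent to $\Hf^J$ through $x\mapsto\bigoplus_r\Mor(x_r,x)$, and module structures can be transported along equivalences. By Lemma~\ref{LemEval}, any equivalence $\Hf^J\to\Hf^{J'}$ is unitarily isomorphic to the relabelling by a bijection $J\to J'$. It therefore suffices to fix $J$, and to classify the module structures on $\Hf^J$ up to equivalences whose underlying functor is the identity.

By definition, such a structure is a strong tensor functor from $\Rep(\G)$ to $\Fun(\Hf^J,\Hf^J)$, and such an equivalence is a unitary monoidal isomorphism. Now $K\mapsto K\otimes-$ is a strong tensor functor from the objects of $\mathcal{E}^J$ with finite-dimensional columns to $\Fun(\Hf^J,\Hf^J)$. Since $K\otimes\C_s$ is the $s$-th column of $K$, it is an equivalence by Lemma~\ref{LemEval}. Together with~\eqref{EqBand}, this proves the first claim.

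Write $r\sim s$ if $F_{rs}(u)\neq0$ for some $u$. This relation is reflexive since $F_{rr}(\one)\cong\C$. It is symmetric by~\eqref{EqBand}, and transitive since $F_{rs}(u)\otimes F_{st}(v)$ embeds in $F_{rt}(u\otimes v)$. Both notions of connectedness say that it has exactly one class.
\end{proof}

\end{document}
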